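\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dep}{{=}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Sk}{\mathrm{Sk}}

\title{A direct completeness proof for first-order consequences in dependence logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontinen and V\"a\"an\"anen gave a system of natural deduction in which a
first-order sentence is derivable from a theory of dependence logic exactly
when it follows from that theory. Their proof passes through infinitary game
expressions, their finite approximations, and recursively saturated models.
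We prove the same theorem, for the same system, without these tools, by
constructing a term model.
\end{abstract}

\section{Introduction}

V\"a\"an\"anen's dependence logic \cite{V} adds to first-order logic atoms
$\dep(\vec x,y)$, read as ``$y$ is a function of $\vec x$''. Its sentences
have the expressive power of existential second-order logic, and no effective
proof system captures its consequence relation. Kontinen and V\"a\"an\"anen
\cite{KV} nevertheless found a system of natural deduction such that
\[
T\models\phi\iff T\vdash\phi
\]
whenever $T$ is a set of sentences of dependence logic and $\phi$ is
first-order. The purpose of this paper is to give a short and elementary proof
of their theorem.

Let us recall the argument of \cite{KV}, which builds on Barwise \cite{B}.
A sentence is first brought, in four passes, into a normal form
$\forall\vec x\exists\vec y(\Delta\wedge\theta)$, where $\Delta$ is a
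conjunction of dependence atoms and $\theta$ is quantifier-free and
first-order. In countable models the normal form is shown to be equivalent to
a game expression with infinitely many quantifiers. Each finite approximation
of the game expression is derived in the system. Finally, the approximations
are shown to imply the game expression in recursively saturated models, and
the existence of countable models of this kind \cite{BS} is invoked. The later
work known to us keeps this method. It has been adapted to independence logic
by Hannula \cite{H}, to generalized quantifiers by Engstr\"om, Kontinen and
V\"a\"an\"anen \cite{EKV}, and to inclusion logic by Yang \cite{Y2}.

Saturation is needed there because the model is fixed first, and each witness
must then be found in it so as to suit all the approximations at once. We name
the witnesses before choosing a model. One application of the dependence
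elimination rule names a witness $\vec v$ for a given tuple of terms $\vec t$.
It also returns a formula of the original shape, which says that all further
witnesses can be chosen compatibly with $(\vec t,\vec v)$. Running through all
tuples of terms, we obtain a consistent set of quantifier-free first-order
formulas, and its term model satisfies the sentence. No game expression,
approximation or saturated model occurs. The normal form is obtained by a
single induction on formulas. The only outside results we use are the
completeness and compactness theorems of first-order logic.

Several ingredients are borrowed. Enumerating tuples and giving each one fresh
witness variables is how G\"odel \cite{G} treated $\forall^*\exists^*$
sentences in his completeness proof. The shape of the normal form comes from
\cite{KV}. So does the device of copying $\Delta$ before eliminating it, which
is used there to derive the approximations. Translating dependence atoms by
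Skolem functions is standard \cite{V}, and the use of a vacuous quantifier to
introduce a dependence atom is taken from \cite{EKV}. We allow free variables
in $T$, since this costs nothing. Versions of the theorem for formulas are due
to Kontinen \cite{K} and Yang \cite{Y1}, and like Yang we pass to existential
closures.

Sections 2 and 3 set out the semantics and the rules. Soundness is proved in
Section 4 and completeness in Section 5. Section 6 contains two examples and
two questions.

\section{Preliminaries}

Formulas of dependence logic are built by $\wedge,\vee,\exists,\forall$ from
first-order formulas with identity and dependence atoms
$\dep(t_1,\dots,t_n)$, where the $t_i$ are terms. Only first-order formulas
may be negated. All variables of a dependence atom are free in it, and
$\Fr(\phi)$ is the set of free variables of $\phi$. Substitutions are assumed
not to capture variables. Empty quantifier blocks and empty conjunctions are
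omitted.

Let $\mA$ be a model with domain $A\neq\emptyset$. A \emph{team} is a set $X$
of assignments into $A$ with a common finite domain. We write
$\vec t\langle s\rangle$ for the value of a tuple of terms under $s$, and for
$F\colon X\to A$ we put
\[
X(F/x)=\{s(F(s)/x):s\in X\},\qquad X(A/x)=\{s(a/x):s\in X,\ a\in A\}.
\]

\begin{definition}[\cite{V}]
A team $X$ whose domain includes $\Fr(\phi)$ \emph{satisfies} $\phi$ in $\mA$,
written $\mA\models_X\phi$, in the following cases.
\begin{enumerate}
\item $\phi$ is first-order and every $s\in X$ satisfies it in the usual sense.
\item $\phi$ is $\dep(\vec t,u)$ and any two members of $X$ that agree on the
value of $\vec t$ agree on the value of $u$. The empty atom $\dep()$ always
holds.
\item $\phi$ is $\psi\wedge\chi$ and $X$ satisfies both conjuncts.
\item $\phi$ is $\psi\vee\chi$ and $X=Y\cup Z$, where $Y$ satisfies $\psi$ and
$Z$ satisfies $\chi$.
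\item $\phi$ is $\exists x\psi$ and some $X(F/x)$ satisfies $\psi$.
\item $\phi$ is $\forall x\psi$ and $X(A/x)$ satisfies $\psi$.
\end{enumerate}
\end{definition}

On first-order formulas clauses 3--6 agree with clause 1, and the empty team
satisfies every formula. A sentence is true in $\mA$ if the team
$\{\emptyset\}$ satisfies it. For a set $T$ of formulas with finitely many
free variables in all, $T\models\phi$ means that in every model each team
satisfying $T$, with a large enough domain, satisfies $\phi$. Mutual
consequence is written $\equiv$.

The basic properties of teams follow from one lemma. Put
$X[\vec t\,]=\{\vec t\langle s\rangle:s\in X\}$.

\begin{lemma}\label{transfer}
Let the free variables of $\phi(\vec z)$ be among $\vec z$. If
$X[\vec t\,]\subseteq Y[\vec u]$ and $\mA\models_Y\phi(\vec u)$, then
$\mA\models_X\phi(\vec t\,)$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. By dropping coordinates, assume that $\vec z$
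lists exactly $\Fr(\phi)$. Choose $h\colon X\to Y$ with
$\vec t\langle s\rangle=\vec u\langle h(s)\rangle$. First-order formulas,
dependence atoms and conjunctions are immediate. For a disjunction, split $X$
into the preimages of the two parts of $Y$. If $\phi$ is $\forall v\psi$ or
$\exists v\psi$, then $v$ occurs in neither $\vec t$ nor $\vec u$. Apply the
induction hypothesis to $\psi$ and the tuples $\vec tv$, $\vec uv$, with the
teams $X(A/v)$, $Y(A/v)$ in the first case and $X(F\circ h/v)$, $Y(F/v)$ in
the second.
\end{proof}

In particular, satisfaction passes to subteams (\emph{downward closure}) and
depends only on the restriction of the team to the free variables
(\emph{locality}). Also, $X$ satisfies $\phi(t/x)$ if and only if $X(F/x)$
satisfies $\phi$, where $F(s)=t\langle s\rangle$ (\emph{substitution}).

\begin{definition}
A formula is \emph{normal} if it has the form
\[
\nu=\forall\vec x\,\exists y_1\dots\exists y_n(\Delta\wedge\theta),
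\qquad \Delta=\bigwedge_{1\le j\le n}\dep(\vec w_j,y_j),
\]
where the quantified variables are distinct, $\theta$ is quantifier-free and
first-order, and $\vec w_j$ is a tuple of variables containing none of
$y_j,\dots,y_n$.

To obtain its \emph{Skolem form} $\Sk(\nu)$, take new function symbols
$f_1,\dots,f_n$. In $\theta$, substitute $f_j(\vec w_j)$ for $y_j$
successively for $j=n,\dots,1$, and prefix the result with $\forall\vec x$.
Different formulas considered together receive different new symbols.
\end{definition}

\begin{lemma}\label{skolem}
A team $X$ satisfies a normal formula $\nu$ in $\mA$ if and only if it
satisfies the first-order formula $\Sk(\nu)$ in some expansion of $\mA$.
\end{lemma}

\begin{proof}
Both formulas begin with $\forall\vec x$, so we may take $\vec x$ empty. By
locality, assume that no $y_j$ is in the domain of $X$. A team satisfies
$\Delta$ if and only if, for some interpretation of the $f_j$, all its members
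satisfy the equations $y_j=f_j(\vec w_j)$. Given an interpretation, the
condition on the $\vec w_j$ ensures that each $s\in X$ has exactly one
extension to $\vec y$ solving these equations. That extension satisfies
$\theta$ if and only if $s$ satisfies $\Sk(\nu)$.
\end{proof}

Call two normal formulas \emph{separated} if no variable quantified in one of
them occurs in the other.

\begin{corollary}\label{combine}
Let $\nu_i=\forall\vec x_i\exists\vec y_i(\Delta_i\wedge\theta_i)$, $i=1,2$,
be separated normal formulas, and let $*$ be $\wedge$ or $\vee$. Then
$\nu_1*\nu_2$ is equivalent to the normal formula
\begin{equation}\label{merged}
\forall\vec x_1\forall\vec x_2\exists\vec y_1\exists\vec y_2
\bigl((\Delta_1\wedge\Delta_2)\wedge(\theta_1*\theta_2)\bigr).
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{skolem}, a team satisfies $\nu_1*\nu_2$ if and only if it
satisfies $\Sk(\nu_1)*\Sk(\nu_2)$ in some expansion. Moving the quantifiers of
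this first-order formula to the front gives the Skolem form of \eqref{merged}.
\end{proof}

\section{A system of natural deduction}

We now describe the system of \cite{KV}, and write $\vdash$ for derivability
in it. It has the identity axioms and the usual introduction and elimination
rules for $\wedge,\vee,\neg,\forall,\exists$, with the usual conditions on
variables. The rule $\neg$I infers $\neg\phi$ from a derivation of
$\psi\wedge\neg\psi$, discharging $\phi$, and $\neg$E infers $\phi$ from
$\neg\neg\phi$. In these two rules $\phi$ and $\psi$ must be first-order, and
so must the conclusion of $\vee$E. Other open assumptions are unrestricted.
Thus the system contains classical first-order natural deduction. There are
eight further rules.

\begin{enumerate}
\item \emph{Disjunction substitution.} From $\phi\vee\psi$ and a derivation of
$\chi$, infer $\phi\vee\chi$, discharging the assumption $\psi$ in that
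derivation.

\item \emph{Commutation and associativity.} From $\phi\vee\psi$ infer
$\psi\vee\phi$. From $(\phi\vee\psi)\vee\chi$ infer $\phi\vee(\psi\vee\chi)$.

\item \emph{Extending scope.} From $\forall x\phi\vee\psi$ infer
$\forall x(\phi\vee\psi)$, if $x\notin\Fr(\psi)$.

\item \emph{Extending scope.} From $\exists x\phi\vee\psi$ infer
$\exists x(\phi\vee\psi)$, if $x\notin\Fr(\psi)$.

\item \emph{Unnesting.} From $\dep(t_1,\dots,t_n)$ infer, with $z$ new,
\[
\exists z\bigl(\dep(t_1,\dots,t_{i-1},z,t_{i+1},\dots,t_n)\wedge z=t_i\bigr).
\]

\item \emph{Dependence distribution.} If the disjuncts of the premise are
separated normal formulas:
\[
\frac{\exists\vec y_1(\Delta_1\wedge\theta_1)\vee
      \exists\vec y_2(\Delta_2\wedge\theta_2)}
     {\exists\vec y_1\exists\vec y_2
      \bigl((\Delta_1\wedge\Delta_2)\wedge(\theta_1\vee\theta_2)\bigr)}.
\]

\item \emph{Dependence introduction.} From $\exists x\forall y\phi$ infer
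$\forall y\exists x(\dep(\vec z,x)\wedge\phi)$, where $\vec z$ lists the free
variables of the premise.

\item \emph{Dependence elimination.} Let $\Delta$ be a conjunction of atoms
$\dep(\vec w,y_j)$, in each of which $\vec w$ consists of variables among
$\vec x,y_1,\dots,y_{j-1}$. Let $S$ consist of these atoms, together with
$\dep(\vec x,y_j)$ for each $y_j$ that is the last argument of none of them.
Take new copies $\vec x',\vec y'$ of the variables $\vec x,\vec y$ and put
\[
E(\vec x,\vec y;\vec x',\vec y')=
\bigwedge_{\dep(\vec w,y_j)\in S}(\vec w=\vec w'\to y_j=y_j'),
\]
where equality of tuples is componentwise. The rule is
\[
\frac{\forall\vec x\exists\vec y\bigl(\Delta\wedge B(\vec x,\vec y)\bigr)}
     {\forall\vec x\exists\vec y\bigl(B(\vec x,\vec y)\wedge
      \forall\vec x'\exists\vec y'(B(\vec x',\vec y')\wedge
      E(\vec x,\vec y;\vec x',\vec y'))\bigr)}.
\]
\end{enumerate}

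In rule 8 the formula $B$ may contain dependence atoms and further free
variables, as it does when the rule is applied in \cite{KV}. In rule 6,
normality includes the condition that $\vec w_j$ contains none of
$y_j,\dots,y_n$. The arXiv text of \cite{KV} states this condition only for
rule 8. It has to be understood in rule 6 as well, since that rule is
otherwise unsound (Example~\ref{cyclic}). Imposing it can only strengthen the
completeness assertion.

\section{The Soundness Theorem}

\begin{proposition}\label{sound}
If $T\vdash\phi$, then $T\models\phi$.
\end{proposition}

\begin{proof}
We show by induction on derivations that a team $X$ satisfying the open
assumptions satisfies the conclusion. Locality lets us adjust the domain of
$X$ as needed. The identity axioms, $\wedge$I, $\wedge$E, $\neg$E and rule 2
are immediate. For $\vee$I use $X=X\cup\emptyset$.

\emph{$\vee$E and rule 1.} Split $X$ according to the disjunctive premise. The
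other assumptions hold in both parts by downward closure, so the induction
hypothesis applies to the parts. This settles rule 1. For $\vee$E, a
first-order formula that holds in both parts holds in their union.

\emph{$\neg$I.} If some $s\in X$ satisfied the discharged formula, then by
downward closure and the induction hypothesis $\{s\}$ would satisfy a
first-order contradiction.

\emph{$\forall$E and $\exists$I.} Use substitution, and for $\forall$E also
the inclusion $X(F/x)\subseteq X(A/x)$.

\emph{$\forall$I and $\exists$E.} Apply the induction hypothesis to $X(A/x)$,
respectively to the team $X(F/x)$ witnessing the existential premise. These
teams agree with $X$ on all formulas in which $x$ is not free.

\emph{Rules 3 and 4.} Let $X=Y\cup Z$ witness the premise. Use the split
$Y(A/x)\cup Z(A/x)$, respectively $Y(F/x)\cup Z(F/x)$, where the witnessing
function $F$ on $Y$ is extended arbitrarily to $X$.

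\emph{Rules 5 and 6.} Premise and conclusion are equivalent. In rule 5 the
equation $z=t_i$ determines the witness. Rule 6 is a case of
Corollary~\ref{combine}.

\emph{Rule 7.} Take $X$ with domain $\vec z$, and let $X(F/x)(A/y)$ satisfy
$\phi$. This team satisfies $\dep(\vec z,x)$ and has the form $X(A/y)(F'/x)$.

\emph{Rule 8.} Let the domain of $X$ be the tuple $\vec z$ of free variables
of the premise. There is a function $G$ such that $\Delta\wedge B$ holds in
the team $Y$ obtained by extending each $s\in X$, for each $\vec a$, with the
values $\vec a,G(s,\vec a)$ for $\vec x,\vec y$. Use $G$ again for the inner
quantifiers: let $Z$ consist of the extensions of each $s\in X$ with values
\[
\vec a,\ G(s,\vec a),\ \vec a',\ G(s,\vec a')
\quad\text{for}\quad \vec x,\ \vec y,\ \vec x',\ \vec y'.
\]
Since $Z[\vec z\vec x'\vec y']=Y[\vec z\vec x\vec y]$, Lemma~\ref{transfer}
shows that $Z$ satisfies $B(\vec x',\vec y')$. The conjuncts of $E$ that come
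from $\Delta$ hold in $Z$ because $Y$ satisfies $\Delta$. The others hold
because $G$ is a function.
\end{proof}

\section{The Completeness Theorem}

\subsection{The plan of the proof}

Fix a first-order sentence $\bot$ of the form $\psi\wedge\neg\psi$, and call a
set of formulas \emph{consistent} if it does not derive $\bot$. We first show
that every formula derives an equivalent normal formula. We then use rule 8 to
name witnesses, and conclude that a consistent normal sentence has a model.
Compactness gives the theorem.

Some routine facts about $\vdash$ will be used without comment. Derivations
can be composed. If $\phi\vdash\psi$, then $\phi$ may be replaced by $\psi$
under $\wedge,\exists,\forall$, by their introduction and elimination rules,
and under $\vee$, by rules 1 and 2. The rules for $\wedge,\exists,\forall$ are
unrestricted, so the usual derivations let us rename a quantified variable,
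rearrange conjunctions, move quantifiers out of a conjunction, and pass from
$\exists x\forall y$ to $\forall y\exists x$.

\subsection{From a formula to its normal form}

\begin{proposition}\label{nf}
Every formula $\phi$ has a \emph{normal form}, that is, a normal formula $\nu$
with the same free variables such that $\phi\vdash\nu$ and $\phi\equiv\nu$.
\end{proposition}

\begin{proof}
Quantifier-free first-order formulas are normal. We show next that the
formulas having a normal form are closed under $\forall,\wedge,\vee,\exists$.
By replacement and renaming, it suffices to apply each operation to normal
formulas whose quantified variables are new.

If $\nu$ is normal, so is $\forall v\nu$.

The formulas $\nu_1\wedge\nu_2$ and $\nu_1\vee\nu_2$ have the normal form
\eqref{merged}. The equivalence is Corollary~\ref{combine}. To derive
\eqref{merged} from the conjunction, move the quantifiers out. To derive it
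from the disjunction, move the universal quantifiers out by rules 2 and 3, and
apply rule 6 under them.

Let $\nu=\forall\vec x\exists\vec y(\Delta\wedge\theta)$, and let $\vec z$
list $\Fr(\exists v\nu)$. We claim that $\exists v\nu$ has the normal form
\[
\nu'=\forall\vec x\exists v\exists\vec y
\bigl((\dep(\vec z,v)\wedge\Delta)\wedge\theta\bigr).
\]
With a new variable $u$, and using rule 7 in the second step, we have
\[
\exists v\nu\ \vdash\ \exists v\forall u\,\nu
\ \vdash\ \forall u\exists v(\dep(\vec z,v)\wedge\nu)
\ \vdash\ \exists v(\dep(\vec z,v)\wedge\nu)\ \vdash\ \nu'.
\]
For the equivalence, consider a team $X$ with domain $\vec z$. Every function
$X\to A$ has the form $s\mapsto f(\vec z\langle s\rangle)$. By
Lemma~\ref{skolem} and substitution, $X$ therefore satisfies $\exists v\nu$ if
and only if it satisfies $\Sk(\nu)(f(\vec z)/v)$ in some expansion. The latter
formula is the Skolem form of $\nu'$, which proves the claim.

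These closure properties cover every first-order formula, since it is provably
equivalent to one in which only atoms are negated. They also cover
$\dep(t_1,\dots,t_n)$. Indeed, rule 5, applied to each argument in turn, gives
an equivalent formula built by $\wedge$ and $\exists$ from equations and the
normal formula $\exists z_n(\dep(z_1,\dots,z_n)\wedge z_n=t_n)$. The empty
atom has the normal form $\forall x(x=x)$. Hence all formulas are covered.
\end{proof}

\subsection{Derivation of the witnesses}

Fix a normal sentence
\[
\sigma=\forall\vec x\exists\vec y(\Delta\wedge\theta),
\]
where $\vec x$ has length $m$ and $\vec y$ has length $n$. We work in the
finite vocabulary of $\sigma$. As $\sigma$ has no free variables, $\Delta$
meets the condition of rule 8, and $S$ consists of just the atoms of $\Delta$.
So $E(\vec x,\vec y;\vec x',\vec y')$ says that the team with the two rows
$\vec x\vec y$ and $\vec x'\vec y'$ satisfies $\Delta$.

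Set aside a countably infinite set of variables, disjoint from
$\vec x,\vec y,\vec x',\vec y'$, and call them \emph{parameters}. A
\emph{parameter term} is a term all of whose variables are parameters.

\begin{lemma}\label{step}
Let $\eta(\vec x,\vec y)$ be a quantifier-free first-order formula whose other
variables are parameters. Let $\vec t$ be an $m$-tuple of parameter terms, and
$\vec v$ an $n$-tuple of distinct parameters occurring in neither $\eta$ nor
$\vec t$. Then
\[
\forall\vec x\exists\vec y(\Delta\wedge\eta)\ \vdash\
\exists\vec v\Bigl(\eta(\vec t,\vec v)\wedge\forall\vec x\exists\vec y
\bigl(\Delta\wedge\eta\wedge E(\vec t,\vec v;\vec x,\vec y)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $B=\Delta\wedge\eta$. From the premise we derive in turn
\begin{align*}
&\forall\vec x\exists\vec y\bigl(\Delta\wedge B(\vec x,\vec y)\bigr),\\
&\forall\vec x\exists\vec y\bigl(B(\vec x,\vec y)\wedge
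  \forall\vec x'\exists\vec y'(B(\vec x',\vec y')\wedge
  E(\vec x,\vec y;\vec x',\vec y'))\bigr),\\
&\exists\vec v\bigl(B(\vec t,\vec v)\wedge
  \forall\vec x\exists\vec y(B(\vec x,\vec y)\wedge
  E(\vec t,\vec v;\vec x,\vec y))\bigr).
\end{align*}
The first line repeats the conjunct $\Delta$, and the second follows by
rule 8. For the third, apply $\forall$E with $\vec t$, rename $\vec y$ to
$\vec v$, and then rename $\vec x',\vec y'$ to $\vec x,\vec y$. It remains to
drop the conjunct $\Delta(\vec t,\vec v)$ from $B(\vec t,\vec v)$.
\end{proof}

\subsection{From witnesses to a model}

\begin{proposition}\label{model}
If the normal sentence $\sigma$ is consistent, it has a model.
\end{proposition}

\begin{proof}
List all $m$-tuples of parameter terms as $\vec t_0,\vec t_1,\dots$, allowing
repetitions. Choose an $n$-tuple $\vec v_i$ of distinct parameters occurring
in none of $\vec t_0,\dots,\vec t_i,\vec v_0,\dots,\vec v_{i-1}$. Put
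\begin{align*}
\theta_i(\vec x,\vec y)&=\theta\wedge
   \bigwedge_{k<i}E(\vec t_k,\vec v_k;\vec x,\vec y),\\
\Gamma_i&=\{\theta_k(\vec t_k,\vec v_k):k<i\}\cup
   \{\forall\vec x\exists\vec y(\Delta\wedge\theta_i)\}.
\end{align*}
The set $\Gamma_0=\{\sigma\}$ is consistent. The variables $\vec v_i$ do not
occur in $\Gamma_i$. So if $\Gamma_{i+1}\vdash\bot$, then Lemma~\ref{step}
with $\eta=\theta_i$, followed by $\exists$E, gives $\Gamma_i\vdash\bot$.
Hence every $\Gamma_i$ is consistent. Since derivations are finite, so is
\[
H=\{\theta_i(\vec t_i,\vec v_i):i\in\mathbb N\}.
\]

By the completeness theorem of first-order logic, $H$ is satisfied in some
model by some assignment $s$ to the parameters. The values of the parameter
terms under $s$ form a substructure $\mA$. As $H$ is quantifier-free, $s$
satisfies $H$ in $\mA$ too.

Let $s_i$ assign $\vec t_i\langle s\rangle$ to $\vec x$ and
$\vec v_i\langle s\rangle$ to $\vec y$, and let $Y=\{s_i:i\in\mathbb N\}$.
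The formula $\theta_i(\vec t_i,\vec v_i)$ says that $s_i$ satisfies $\theta$
and that $\{s_k,s_i\}$ satisfies $\Delta$ for all $k<i$. A dependence atom is
a condition on pairs of assignments, so $\mA\models_Y\Delta\wedge\theta$.
Every $\vec a\in A^m$ equals $\vec t_i\langle s\rangle$ for some $i$. Take the
least such $i$, and let $\vec v_i\langle s\rangle$ be the witness for
$\vec a$. The resulting team is a subteam of $Y$, so $\sigma$ is true in $\mA$
by downward closure.
\end{proof}

The theorem of Kontinen and V\"a\"an\"anen follows.

\begin{theorem}
Let $T$ be a set of sentences of dependence logic, or more generally a set of
formulas with finitely many free variables in all, in a vocabulary of any
size. For every first-order formula $\phi$,
\[
T\models\phi\iff T\vdash\phi.
\]
\end{theorem}

\begin{proof}
The direction from right to left is Proposition~\ref{sound}. Suppose that
$T\nvdash\phi$. By the negation rules $T\cup\{\neg\phi\}$ is consistent.
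Choose a normal form for each of its members by Proposition~\ref{nf}. The set
$N$ of these normal forms is consistent as well.

Let $N_0\subseteq N$ be finite and nonempty, and let $\sigma$ be a normal form
of the existential closure of $\bigwedge N_0$. Then $\sigma$ is a sentence
derivable from $N$, so it has a model by Proposition~\ref{model}. In this
model the existential closure is true, which means that a one-element team
satisfies $N_0$. By Lemma~\ref{skolem}, the Skolem forms of the members of
$N_0$ are jointly satisfiable in the first-order sense.

By first-order compactness, some assignment $s$ in some model satisfies
$\Sk(\nu)$ for all $\nu\in N$. Restrict $s$ to the free variables of $T$ and
$\phi$. By Lemma~\ref{skolem} again, the team $\{s\}$ satisfies $N$, and hence
$T\cup\{\neg\phi\}$. Thus $T\not\models\phi$.
\end{proof}

\section{Examples and open questions}

\begin{example}
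The following variant of a sentence from \cite{KV} is true exactly in the
infinite models:
\[
\sigma=\forall x\exists y\exists z
\bigl(\dep(x,y)\wedge\dep(y,z)\wedge z=x\wedge y\neq c\bigr).
\]
Apply Lemma~\ref{step} to the term $c$, with witnesses $v_0,u_0$, and then to
the term $v_0$, with witnesses $v_1,u_1$. Among the conjuncts obtained are
\[
u_0=c,\quad v_0\neq c,\quad u_1=v_0,\quad v_1\neq c,\quad
v_0=v_1\to u_0=u_1.
\]
They imply that $c,v_0,v_1$ are distinct. So two applications of rule 8 derive
from $\sigma$ that there are at least three elements.
\end{example}

\begin{example}\label{cyclic}
This example shows that rule 6 needs the condition on the tuples $\vec w_j$.
Let $\Delta$ be $\dep(u,y_2,y_1)\wedge\dep(v,y_1,y_2)$, and let $\theta$ be
$u=v\wedge y_1=w\wedge y_2=w+u$. The sentence
\[
\alpha=\forall u\forall v\forall w
\bigl(\exists y_1\exists y_2(\Delta\wedge\theta)\vee u\neq v\bigr)
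\]
is true in the group $\mathbb Z/2\mathbb Z$. Without the condition we could
derive from it
\[
\beta=\forall u\forall v\forall w\exists y_1\exists y_2
\bigl(\Delta\wedge(\theta\vee u\neq v)\bigr).
\]
Suppose a team witnessed $\beta$ in this group. Its rows with $u=v$ satisfy
$y_1+y_2=u=v$, and they realize all values of $(u,y_2)$ and of $(v,y_1)$. Then
$\Delta$ forces $y_1+y_2=u$ and $y_1+y_2=v$ in every row, which is impossible
when $u\neq v$. So $\beta$ implies, and by completeness derives, the
first-order sentence saying that the model is not the two-element group. That
sentence is not a consequence of $\alpha$.
\end{example}

The proof suggests two questions.

\begin{enumerate}
\item Lemma~\ref{step} applies $\forall$E to a formula that is not
first-order, and Proposition~\ref{model} uses downward closure. Neither is
available in independence logic or inclusion logic. Is there a comparably
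short term model proof for the systems of \cite{H} and \cite{Y2}?
\item Our completeness proof uses neither rule 4 nor the associativity of
disjunction. Can any of the other rules be dropped?
\end{enumerate}

\end{document}
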